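\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\M}{\heartsuit}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\fP}{\mathcal{P}}
\spnewtheorem{assn}[theorem]{Assumption}{\bfseries}{\upshape}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\upshape}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\upshape}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{\upshape}

\begin{document}

\title{Soundness and Completeness of $\Lambda$-Bisimulation\\ From One Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Gor\'{\i}n and Schr\"oder proved that $\Lambda$-bisimilarity is the
  same as behavioural equivalence whenever $\Lambda$ is a separating
  set of monotone predicate liftings for a set functor $T$. We give a
  simpler proof. Soundness and completeness both come from one lemma,
  which is obtained by reading a single condition in two ways. Neither
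  composition of simulations nor difunctional closure is
  involved. With no further reasoning about modalities, the lemma also
  yields i) the theorem at finite depth, ii) the theorem up to
  difunctionality, and iii) the fact that difunctional
  $\Lambda$-bisimulations are $T$-bisimulations if, in addition, $T$
  preserves weak pullbacks.
\end{abstract}

\section{Introduction}

States of two coalgebras are behaviourally equivalent when coalgebra
morphisms can merge them. Verifying this from the definition means
finding a third coalgebra, whereas a bisimulation is only a relation
between the two given ones, subject to a local condition. The
\emph{$\Lambda$-bisimulations} of Gor\'{\i}n and Schr\"oder~\cite{GS}
provide such certificates for every functor with a separating set
$\Lambda$ of monotone predicate liftings, even if the functor does not
preserve weak pullbacks. The main theorem of~\cite{GS} says that under
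this hypothesis, two states are $\Lambda$-bisimilar exactly when they
are behaviourally equivalent.

The original proof treats the two directions by different
means. Completeness is assembled from lemmas on composites of
simulations, on functional simulations, and on graphs of
morphisms. Soundness is a separate computation in a quotient. Further
computations are then made for finite depth and for the comparison
with $T$-bisimulations.

Our proof asks only what the simulation condition says about a
relation of the form $\{(x,y)\mid f(x)=g(y)\}$, where $f$ and $g$ are
\emph{arbitrary maps}. Lemma~\ref{lem:cospan} answers this with an
equivalence, and each result then follows by a choice of $f$ and $g$:
\begin{itemize}
\item A pair of coalgebra morphisms gives completeness.
\item The pushout of a bisimulation gives soundness, and also the
  results on difunctionality and on $T$-bisimulations.
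\item The projections into the terminal sequence give both directions
  at finite depth.
\end{itemize}
The functor and the arities of the liftings are unrestricted, and no
result from the literature is assumed. The original proof is already
short, and we keep its quotient construction; the gain lies in the
auxiliary results that become unnecessary. Remark~\ref{rem:compare}
lists them.

\paragraph{Related Work:}
Marti and Venema~\cite{MV} show that every symmetric,
diagonal-preserving lax extension of $T$ induces a bisimilarity that
captures behavioural equivalence. This implies the theorem once the
axioms of lax extensions, including the one for composition, have been
checked for the relation lifting given by $\Lambda$. The statement of
our lemma is known in that setting: it is an instance of the
\emph{naturality} of lax extensions, which is derived from those
axioms~\cite{MV,GHNSWa}, and of the naturality of the relational
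connectors that Nora et al.~\cite{NRSW} build from modalities.

The work closest to ours is that of Goncharov et
al.~\cite[Sect.~III]{GHNSWb}. They take the equation in our
Corollary~\ref{cor:key} as an axiom on relators and deduce soundness
and completeness from it. Our completeness step is theirs. Our
soundness step is shorter than theirs because it uses only the
universal property of the pushout, a method that goes back to the
precongruences of Aczel and Mendler~\cite{AM} (see
also~\cite{HKP,Staton}).

Gumm and Zarrad~\cite{GZ} rework parts of~\cite{GS} by diagram chases,
using what they call strong simulations, and show that under
separation the difunctional ones are congruences. From their
definition we borrow the idea of quantifying over pairs of
predicates. Such pairs also underlie the bisimulations of Bakhtiari
and Hansen~\cite{BH}, which carry the same name as those studied here
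but are defined differently.

\section{Preliminaries}

We fix a functor $T:\Set\to\Set$. A \emph{coalgebra} $(X,\xi)$ is a
set with a map $\xi:X\to TX$, and a \emph{morphism}
$f:(X,\xi)\to(Z,\chi)$ is a map with $\chi\circ f=Tf\circ\xi$.

\begin{defn}
  States $x$ of $(X,\xi)$ and $y$ of $(Y,\zeta)$ are
  \emph{behaviourally equivalent} if $f(x)=g(y)$ for some morphisms
  $f:(X,\xi)\to(Z,\chi)$ and $g:(Y,\zeta)\to(Z,\chi)$.
\end{defn}

\noindent
We also fix a set $\Lambda$ of \emph{predicate
  liftings}~\cite{Pattinson,Schroder}. A lifting $\M$ of arity $k$
specifies, for each set $X$, a relation $s\models\M A$ between
elements $s\in TX$ and $k$-tuples $A$ of subsets of $X$. We write
$A\subseteq X$ for such a tuple, and read inclusions, images and
preimages of tuples componentwise, so that all arities are treated at
once. Liftings are required to be \emph{natural}: for $f:X\to Z$,
$s\in TX$ and $U\subseteq Z$,
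\begin{equation*}
  Tf(s)\models\M U\iff s\models\M f^{-1}[U].
\end{equation*}

\begin{assn}
  Every $\M\in\Lambda$ is \emph{monotone}: if $s\models\M A$ and
  $A\subseteq A'\subseteq X$, then $s\models\M A'$.
\end{assn}

\begin{defn}
  For $u,v\in TZ$, we write $u\le_\Lambda v$ if $u\models\M U$ implies
  $v\models\M U$ for all $\M\in\Lambda$ and $U\subseteq Z$. The set
  $\Lambda$ is \emph{separating} if this preorder is antisymmetric for
  every $Z$.
\end{defn}

\begin{expl}
  For the powerset functor $\fP$, put $s\models\Diamond A$ iff
  $s\cap A\neq\emptyset$. This lifting is monotone, and
  $\Lambda=\{\Diamond\}$ is separating because $\le_\Lambda$ is set
  inclusion.
\end{expl}

\noindent
The converse of a relation $S\subseteq X\times Y$ is written $S^{-1}$,
and the image of $A\subseteq X$ under $S$ is written $S[A]$. A
\emph{cospan} is a pair of maps $f:X\to Z$, $g:Y\to Z$. It determines
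the relation
\begin{equation*}
  f\bowtie g=\{(x,y)\in X\times Y\mid f(x)=g(y)\}.
\end{equation*}
In the other direction, view a relation $S\subseteq X\times Y$ as an
undirected graph on the disjoint union $X+Y$. Its \emph{pushout} is
the cospan $f:X\to Z$, $g:Y\to Z$ that sends each vertex to its
connected component. Then $S\subseteq f\bowtie g$. Since a labelling of
the vertices that agrees along edges is constant on components, we
have the usual universal property:
\begin{equation}\label{eq:po}
  \text{if $S\subseteq f'\bowtie g'$, then $f'=h\circ f$ and
    $g'=h\circ g$ for some map $h$.}
\end{equation}

\section{Simulation along a cospan}

We first recall the notion of simulation from~\cite{GS}, giving a name
to its one-step condition.

\begin{defn}[$\Lambda$-Simulation]
  Given $S\subseteq X\times Y$, $s\in TX$ and $t\in TY$, we write
  $s\preceq_S t$ if
  \begin{equation*}
    s\models\M A\implies t\models\M S[A]
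    \qquad\text{for all $\M\in\Lambda$ and $A\subseteq X$.}
  \end{equation*}
  The relation $S$ is a \emph{$\Lambda$-simulation} between coalgebras
  $(X,\xi)$ and $(Y,\zeta)$ if $\xi(x)\preceq_S\zeta(y)$ for all
  $(x,y)\in S$.
\end{defn}

\begin{lemma}\label{lem:cospan}
  For all maps $f:X\to Z$, $g:Y\to Z$ and all $s\in TX$, $t\in TY$,
  \begin{equation*}
    s\preceq_{f\bowtie g}t\iff Tf(s)\le_\Lambda Tg(t).
  \end{equation*}
\end{lemma}
\begin{proof}
  Both sides express that for all $\M\in\Lambda$, $A\subseteq X$ and
  $U\subseteq Z$,
  \begin{equation*}
    s\models\M A\implies t\models\M g^{-1}[U]
    \qquad\text{whenever $f[A]\subseteq U$.}
  \end{equation*}
  Indeed, for fixed $A$ it suffices by monotonicity to test the least
  admissible $U$, namely $f[A]$. As $g^{-1}[f[A]]=(f\bowtie g)[A]$,
  this gives the left-hand side. For fixed $U$ it likewise suffices to
  test the greatest admissible $A$, namely $f^{-1}[U]$. By naturality,
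  this gives the right-hand side.\qed
\end{proof}

\section{Bisimulations from one equation}

From now on we fix coalgebras $(X,\xi)$ and $(Y,\zeta)$.

\begin{defn}[$\Lambda$-Bisimulation]
  For $S\subseteq X\times Y$, put
  \begin{equation*}
    \Phi(S)=\{(x,y)\mid\xi(x)\preceq_S\zeta(y)\text{ and }
    \zeta(y)\preceq_{S^{-1}}\xi(x)\}.
  \end{equation*}
  We call $S$ a \emph{$\Lambda$-bisimulation} if $S\subseteq\Phi(S)$,
  that is, if both $S$ and $S^{-1}$ are $\Lambda$-simulations. States
  related by such an $S$ are \emph{$\Lambda$-bisimilar}.
\end{defn}

\noindent
The operator $\Phi$ is monotone because the liftings are. Since
$(f\bowtie g)^{-1}=g\bowtie f$, Lemma~\ref{lem:cospan} tells us that
\begin{equation}\label{eq:phi}
  (x,y)\in\Phi(f\bowtie g)\iff
  Tf(\xi(x))\le_\Lambda Tg(\zeta(y))\le_\Lambda Tf(\xi(x)).
\end{equation}
As $\le_\Lambda$ is reflexive, and antisymmetric under separation, we
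have

\begin{corollary}\label{cor:key}
  For all maps $f:X\to Z$ and $g:Y\to Z$,
  \begin{equation*}
    (Tf\circ\xi)\bowtie(Tg\circ\zeta)\;\subseteq\;\Phi(f\bowtie g),
  \end{equation*}
  with equality if $\Lambda$ is separating.
\end{corollary}

\noindent This is all that the main theorem requires.

\begin{theorem}[Gor\'{\i}n and Schr\"oder]\label{thm:main}
  Behaviourally equivalent states are $\Lambda$-bisimilar. If
  $\Lambda$ is separating, then $\Lambda$-bisimilar states are
  behaviourally equivalent.
\end{theorem}
\begin{proof}
  \emph{Completeness:} If $f$ and $g$ are morphisms into $(Z,\chi)$,
  then $f\bowtie g$ is a $\Lambda$-bisimulation, since
  \begin{equation*}
    f\bowtie g\;\subseteq\;(\chi\circ f)\bowtie(\chi\circ g)
    \;=\;(Tf\circ\xi)\bowtie(Tg\circ\zeta)\;\subseteq\;\Phi(f\bowtie g).
  \end{equation*}

  \emph{Soundness:} If $S$ is a $\Lambda$-bisimulation with pushout
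  $f:X\to Z$, $g:Y\to Z$, then
  \begin{equation*}
    S\;\subseteq\;\Phi(S)\;\subseteq\;\Phi(f\bowtie g)
    \;=\;(Tf\circ\xi)\bowtie(Tg\circ\zeta).
  \end{equation*}
  By~\eqref{eq:po} there is $\chi:Z\to TZ$ with
  $\chi\circ f=Tf\circ\xi$ and $\chi\circ g=Tg\circ\zeta$. So $f$ and
  $g$ are morphisms, and they merge every pair in $S$.\qed
\end{proof}

\noindent
Behavioural equivalence is thus a union of $\Lambda$-bisimulations,
and hence is itself one by monotonicity of $\Phi$, whether or not
$\Lambda$ is separating.

\begin{rem}\label{rem:compare}
  We compare the argument with the two shortest earlier proofs known
  to us.
  \begin{enumerate}
  \item With~\cite{GS} we share the pushout, and the left-to-right
    half of Lemma~\ref{lem:cospan} amounts to the computation made
    there for soundness. Our proof of the lemma delivers the other
    half at the same time. This removes the three lemmas on which
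    completeness rests in~\cite{GS}: closure of simulations under
    composition, the characterization of $\Lambda$-homomorphisms, and
    the fact that graphs of morphisms are bisimulations.
  \item To apply~\cite{GHNSWb}, one must first establish
    Corollary~\ref{cor:key}. The soundness proof there then identifies
    $f\bowtie g$ with the difunctional closure of $S$, shows that this
    closure is again a simulation, describes the fibres of $f$ and
    $g$, and checks by cases that $\chi$ is well defined. These four
    steps drop out here, because we compare $Tf\circ\xi$ with
    $Tg\circ\zeta$ only on $S$, and never on all of $f\bowtie g$.
  \end{enumerate}
\end{rem}

\noindent
The companion results of~\cite{GS} follow from the same corollary. We
begin with finite depth.

\begin{defn}\label{def:n}
  A relation $S$ is a \emph{$\Lambda$-$n$-bisimulation} if there are
  relations $S=S_n\subseteq\dots\subseteq S_0\subseteq X\times Y$ with
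  $S_{k+1}\subseteq\Phi(S_k)$ for all $k<n$. Let $\xi_0:X\to 1$ be the
  unique map, put $\xi_{n+1}=T\xi_n\circ\xi:X\to T^{n+1}1$, and define
  $\zeta_n$ in the same way. The relation
  ${\approx_n}=\xi_n\bowtie\zeta_n$ is called \emph{$n$-step
    equivalence}.
\end{defn}

\begin{theorem}\label{thm:n}
  The relation $\approx_n$ is a $\Lambda$-$n$-bisimulation. If
  $\Lambda$ is separating, then it contains every
  $\Lambda$-$n$-bisimulation.
\end{theorem}
\begin{proof}
  Corollary~\ref{cor:key} for $\xi_k$ and $\zeta_k$ says that
  ${\approx_{k+1}}\subseteq\Phi(\approx_k)$, with equality under
  separation. Writing $!$ for the map $T1\to 1$, we have by induction
  $\xi_k=T^k!\circ\xi_{k+1}$ and $\zeta_k=T^k!\circ\zeta_{k+1}$, so
  ${\approx_{k+1}}\subseteq{\approx_k}$. This proves the first
  claim. For the second, $S_0\subseteq X\times Y={\approx_0}$, and
  $S_k\subseteq{\approx_k}$ implies
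  $S_{k+1}\subseteq\Phi(S_k)\subseteq\Phi(\approx_k)={\approx_{k+1}}$.\qed
\end{proof}

\begin{rem}
  In Definition~\ref{def:n}, one chain serves both directions. This is
  how $\Lambda$-$n$-bisimulations are used in the soundness proof
  of~\cite{GS}. The wording of the definition there would also allow
  unrelated chains for $S$ and $S^{-1}$, but on that reading soundness
  fails. Take $T=\fP$, $\Lambda=\{\Diamond\}$, $\xi(x)=\{x,d\}$,
  $\xi(d)=\emptyset$ and $\zeta(y)=\{y\}$. Both $\{(x,y),(d,y)\}$ and
  $\{(y,x)\}$ are $\Lambda$-simulations, so they supply chains of
  every length for $\{(x,y)\}$ and for its converse. Yet
  $\xi_2(x)=\{1,\emptyset\}\neq\{1\}=\zeta_2(y)$.
\end{rem}

\noindent
Next, a relation $S$ is \emph{difunctional} if $xSy$, $x'Sy$ and
$x'Sy'$ together imply $xSy'$. The least difunctional relation
containing $S$ is written $\bar S$. It is well known that
\begin{equation}\label{eq:closure}
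  \bar S=f\bowtie g\qquad\text{for the pushout $f,g$ of $S$.}
\end{equation}
Indeed, $f\bowtie g$ is difunctional and contains $S$. Conversely, if
$f(x)=g(y)$, then a path in $S$ joins $x$ to $y$, and induction on its
length puts $(x,y)$ into every difunctional relation containing $S$.

\begin{defn}
  A relation $S$ is a \emph{$\Lambda$-bisimulation up to
    difunctionality} if $S\subseteq\Phi(\bar S)$. Let
  $p_1:\bar S\to X$ and $p_2:\bar S\to Y$ be the projections. Then $S$
  is a \emph{$T$-bisimulation up to difunctionality} if there is a map
  $\rho:S\to T\bar S$ such that
  \begin{equation*}
    Tp_1(\rho(x,y))=\xi(x)\quad\text{and}\quad Tp_2(\rho(x,y))=\zeta(y)
    \qquad\text{for all $(x,y)\in S$.}
  \end{equation*}
  Replacing $\bar S$ by $S$ in the latter definition gives the usual
  \emph{$T$-bisimulations}~\cite{AM}.
\end{defn}

\begin{theorem}\label{thm:difun}
  \begin{enumerate}
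  \item A relation $S$ is a $\Lambda$-bisimulation up to
    difunctionality iff $\bar S$ is a $\Lambda$-bisimulation. Hence
    Theorem~\ref{thm:main} also holds up to difunctionality.
  \item Let $\Lambda$ be separating, and let $T$ preserve weak
    pullbacks. Then every $\Lambda$-bisimulation up to difunctionality
    is a $T$-bisimulation up to difunctionality. In particular, every
    difunctional $\Lambda$-bisimulation is a $T$-bisimulation.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Write $\bar S=f\bowtie g$ as in~\eqref{eq:closure}.

  \emph{1.} By~\eqref{eq:phi} and transitivity of $\le_\Lambda$, the
  relation $\Phi(\bar S)$ is difunctional. So it contains $S$ iff it
  contains $\bar S$. Soundness up to difunctionality follows by
  applying Theorem~\ref{thm:main} to $\bar S$, and completeness is
  inherited because $\Phi(S)\subseteq\Phi(\bar S)$.

  \emph{2.} The maps $p_1,p_2$ form a pullback of $f,g$, so
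  $Tp_1,Tp_2$ form a weak pullback of $Tf,Tg$. By
  Corollary~\ref{cor:key}, $S\subseteq\Phi(\bar S)$ means that
  $Tf(\xi(x))=Tg(\zeta(y))$ for all $(x,y)\in S$. The weak pullback
  property therefore provides $\rho$.\qed
\end{proof}

\noindent
It is conjectured in~\cite{GS} that the last assertion remains true
without difunctionality. It does not. This is implicit in the twisted
bisimulations of~\cite{GHNSWb}, of which the following is a small
modal version.

\begin{expl}
  The functor $TX=X\times X$ preserves pullbacks. Put
  $(a,b)\models\triangle A$ iff $a\in A$, and $(a,b)\models\Box A$ iff
  $\{a,b\}\subseteq A$. These liftings are monotone, and they are
  separating because $a$ and $\{a,b\}$ determine $b$. On $X=\{0,1\}$,
  let $\xi$ be constant with value $(0,1)$, and consider the symmetric
  relation $S=\{(0,0),(0,1),(1,0)\}$. If $(0,1)$ satisfies
  $\triangle A$ or $\Box A$, then $0\in A$, so $S[A]=X$. Thus $S$ is a
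  $\{\triangle,\Box\}$-bisimulation. It is not a $T$-bisimulation,
  since $\rho(0,0)$ would have to be $((0,0),(1,1))$, and
  $(1,1)\notin S$.
\end{expl}

\section{Conclusions}

We have reduced the coincidence of $\Lambda$-bisimilarity with
behavioural equivalence to one lemma about cospans of maps, followed
by one chain of inclusions for each direction. Naturality of the
liftings is invoked once, in that lemma, and separation serves only to
turn the inclusion of Corollary~\ref{cor:key} into an equation. The
results on finite depth, on difunctionality and on $T$-bisimulations,
each of which has its own modal computation in~\cite{GS}, are further
instances of the same lemma.

\end{document}
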